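\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Chow forms and the variation of a cycle class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehmann showed that a numerical class of $k$-cycles has positive variation exactly when it dominates the pushforward of a big class from a variety of dimension $k+1$. We give a short proof, valid over any algebraically closed field, by counting the coefficients of a few specializations of the Chow form.
\end{abstract}

\maketitle

\section{Introduction}

Consider an integral projective variety $X \subset \mathbb{P}^{N}$ of dimension $n$ over an algebraically closed field, and an integer $k$ with $0 \leq k < n$. The effective $k$-cycles in a numerical class $\alpha$ form a projective algebraic set $\Chow(X,\alpha)$. For a divisor class on a smooth variety, $\dim \Chow(X,m\alpha)$ grows like $m^{n}$ precisely when $\alpha$ is big. To study other cycles in the same way, Lehmann \cite{Leh17} introduced the following invariant.

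\begin{defn}
The variation of $\alpha \in N_{k}(X)_{\mathbb{Z}}$ is
\begin{equation*}
\var(\alpha) = \limsup_{m \to \infty} \frac{\dim \Chow(X,m\alpha)}{m^{k+1}/(k+1)!},
\end{equation*}
where the empty set is given dimension $0$. For a rational class one puts $\var(\alpha) = c^{-(k+1)}\var(c\alpha)$, where $c$ is a positive integer with $c\alpha$ integral.
\end{defn}

Call a rational class \emph{$\mathbb{Q}$-effective} if a positive multiple of it is the class of an effective cycle. Our purpose is to give a simple proof of the main theorem of \cite{Leh17}.

\begin{thrm}[{\cite[Theorem 1.5]{Leh17}}] \label{main}
A class $\alpha \in N_{k}(X)_{\mathbb{Q}}$ has positive variation if and only if $\alpha - f_{*}\beta$ is $\mathbb{Q}$-effective for some integral projective variety $Y$ of dimension $k+1$, some morphism $f: Y \to X$ generically finite onto its image, and some big class $\beta \in N_{k}(Y)_{\mathbb{Q}}$.
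\end{thrm}

The difficulty is to construct $Y$ and $\beta$. The original argument begins with the dimension of the Chow varieties of projective space (see also \cite{Azc92}). It derives this from the theorem of Eisenbud and Harris for curves \cite{EH92}, which rests on Castelnuovo theory. The resulting bound, applied to $(k-1)$-cycles, produces a one-parameter family of $k$-cycles with a constant hyperplane section. After flattening this family, one obtains $\beta$ from a criterion for bigness in terms of ``strongly big-connecting'' families.

We replace all of these steps by one statement. Write $\Chow_{k,d}(X)$ for the Chow variety of effective $k$-cycles of degree $d \geq 1$ on $X$.

\begin{thrm} \label{key}
Let $W \subset \Chow_{k,d}(X)$ be a closed subset with
\begin{equation*}
\dim W > (n-k)\left( (d+1)^{k}-1 \right).
\end{equation*}
Then there are an integral subvariety $Y \subset X$ of dimension $k+1$ and a hyperplane $H \not\supset Y$ such that each component of $Y \cap H$ is a component of some cycle in $W$.
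\end{thrm}

The number on the right counts the non-constant coefficients of $n-k$ polynomials in $k$ variables, obtained by substitution in the Chow form. We hold these polynomials fixed along a curve in $W$ and take $Y$ inside the locus swept out by the corresponding cycles. The polynomials prevent all but finitely many of these cycles from passing through a general point of any component of $Y \cap H$, so the remaining ones must cover $Y \cap H$. Theorem \ref{main} follows, with $\beta$ a small multiple of the hyperplane class of $Y$.

\begin{rmk}
The plan of keeping a hyperplane section fixed along a curve is Lehmann's, and it is modeled on Kodaira's lemma for divisors \cite[Proposition 2.2.6]{Laz04}. Controlling a cycle through its projections to hypersurfaces is a classical idea going back to \cite{CvdW37}; Moriwaki \cite{Mor02} uses it to count cycles over finite fields. We get $n$ rather than $N$ in the bound by mapping $X$ finitely to $\mathbb{P}^{n}$, a device that \cite{Leh17} attributes to Voisin. The contribution of this note is the direct proof of Theorem \ref{key}, which needs no prior bound on Chow varieties, no flattening, and no induction. The formula for projective space and the connecting criterion \cite[Theorems 1.1 and 1.8]{Leh17} are neither used nor reproved here.
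\end{rmk}

\subsection{Organization}

In Section \ref{prelim} we recall the standard facts that we use. Theorem \ref{key} is proved in Section \ref{families} and Theorem \ref{main} in Section \ref{variation}.

\section{Preliminaries} \label{prelim}

The ground field is algebraically closed, of any characteristic and cardinality. Points are closed points, and degrees are taken in the fixed embedding $X \subset \mathbb{P}^{N}$.

\subsection{Cycles}

For a projective variety $Y$, let $N_{k}(Y)_{\mathbb{Z}}$ be the group of $k$-cycles modulo numerical equivalence in the sense of \cite[Chapter 19]{Ful84}. It is free of finite rank. Tensoring with $\mathbb{Q}$ and $\mathbb{R}$ gives $N_{k}(Y)_{\mathbb{Q}}$ and $N_{k}(Y)$. A class is \emph{big} if it is interior to the closure of the convex cone in $N_{k}(Y)$ spanned by classes of subvarieties. For rational classes, $\alpha \preceq \alpha'$ means that $\alpha' - \alpha$ is $\mathbb{Q}$-effective. This relation is preserved by sums and by pushforward.

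The next lemma is well known (compare \cite{FL17}). We prove it since $Y$ may be non-normal.

\begin{lem} \label{big}
Let $Y$ be an integral variety of dimension $k+1$, closed in some projective space.
\begin{enumerate}
\item Every big class in $N_{k}(Y)_{\mathbb{Q}}$ is $\mathbb{Q}$-effective.
\item The class of a hyperplane section of $Y$ is big.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A convex subset of $N_{k}(Y)$ has the same interior as its closure. Hence a big class is a non-negative real combination of finitely many classes of subvarieties. If the class is rational, the coefficients solve a rational linear system and can be taken to be non-negative rational numbers.

(2) Choose distinct $k$-dimensional subvarieties $D_{1},\ldots,D_{s}$ whose classes span $N_{k}(Y)$. Then $\sum [D_{i}]$ is big. A hypersurface containing every $D_{i}$ but not $Y$ cuts out a cycle $\sum D_{i} + E$ with $E$ effective. The class of this cycle is big, and it is a positive multiple of the hyperplane class.
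\end{proof}

\subsection{Chow forms}

An effective $k$-cycle $Z$ of degree $d \geq 1$ on $X$ has a Chow form $F_{Z}(\ell_{0},\ldots,\ell_{k})$, defined up to a nonzero scalar. Its arguments are linear forms on $\mathbb{P}^{N}$, and it is a homogeneous polynomial of degree $d$ in the coefficients of each $\ell_{i}$. We use the following basic properties; see \cite{CvdW37}, \cite[Sections I.3 and I.4]{Kol96} and \cite[Section 5.4]{MFK94}.
\begin{itemize}
\item[(C1)] $F_{Z}(\ell_{0},\ldots,\ell_{k}) = 0$ if and only if $\ell_{0},\ldots,\ell_{k}$ have a common zero on $\Supp Z$.
\item[(C2)] The map $Z \mapsto F_{Z}$ is a bijection onto a closed subset $\Chow_{k,d}(X)$ of the projective space of such polynomials. The set of pairs $(Z,q)$ with $q \in \Supp Z$ is closed in $\Chow_{k,d}(X) \times X$. The numerical class of $Z$ is constant on each component of $\Chow_{k,d}(X)$.
\item[(C3)] A flat family of closed subschemes of $X$ of pure dimension $k$ and degree $d$, over a smooth base $P$, defines a morphism $P \to \Chow_{k,d}(X)$ sending each member to its cycle. Adding a fixed effective cycle $E$ is also a morphism, since $F_{Z+E} = F_{Z}F_{E}$.
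\end{itemize}
In \cite{Leh17} the Chow variety is replaced by its seminormalization, which has the same points and the same dimension.

\section{Families of cycles} \label{families}

\begin{proof}[Proof of Theorem \ref{key}]
We may assume that $W$ is irreducible. Fix $Z_{0} \in W$ and choose general linear forms $x_{0},\ldots,x_{n}$. They have no common zero on $X$, and $x_{0},\ldots,x_{k}$ have no common zero on $\Supp Z_{0}$. Put $H = \{x_{0}=0\}$.

By (C1), the condition $F_{Z}(x_{0},\ldots,x_{k}) \neq 0$ defines a non-empty open subset $W^{0} \subset W$. For $Z \in W^{0}$ and $k < j \leq n$, set
\begin{equation*}
Q_{Z,j}(t_{1},\ldots,t_{k}) = \frac{F_{Z}(x_{0},\ x_{1}-t_{1}x_{j},\ \ldots,\ x_{k}-t_{k}x_{j})}{F_{Z}(x_{0},x_{1},\ldots,x_{k})}.
\end{equation*}
This polynomial has constant term $1$ and degree at most $d$ in each $t_{i}$. The other coefficients of the $Q_{Z,j}$ are $(n-k)((d+1)^{k}-1)$ regular functions on $W^{0}$. Since $\dim W^{0}$ exceeds their number, they are all constant on some irreducible curve $T^{0} \subset W^{0}$. Write $Q_{j}$ for the common value of $Q_{Z,j}$ as $Z$ runs over $T^{0}$. Let $T$ be the closure of $T^{0}$ in $W$, so that $T \setminus T^{0}$ is finite.

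The union $\Sigma = \bigcup_{Z \in T} \Supp Z$ is closed by (C2), because $T$ is projective. It supports infinitely many effective $k$-cycles of degree $d$, so $\dim \Sigma > k$. Let $Y \subset \Sigma$ be any integral closed subvariety of dimension $k+1$.

Let $D$ be a component of $Y \cap H$. As $\dim D \geq k$, the forms $x_{1},\ldots,x_{k}$ have a common zero $p \in D$. Since $x_{0}(p)=0$ as well, there is a $j > k$ with $x_{j}(p) \neq 0$. Consider the open set
\begin{equation*}
D^{0} = \left\{ q \in D \ \middle| \ x_{j}(q) \neq 0 \ \text{ and } \ Q_{j}\left( \frac{x_{1}(q)}{x_{j}(q)},\ldots,\frac{x_{k}(q)}{x_{j}(q)} \right) \neq 0 \right\}.
\end{equation*}
It contains $p$ because $Q_{j}(0)=1$, so it is dense in $D$.

Take $q \in D^{0}$ and put $t_{i} = x_{i}(q)/x_{j}(q)$. The forms
\begin{equation*}
x_{0},\ x_{1}-t_{1}x_{j},\ \ldots,\ x_{k}-t_{k}x_{j}
\end{equation*}
all vanish at $q$. For $Z \in T^{0}$ we have $Q_{Z,j}(t) = Q_{j}(t) \neq 0$, so by (C1) these forms have no common zero on $\Supp Z$. Thus no cycle in $T^{0}$ meets $D^{0}$.

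Since $D^{0} \subset \Sigma$, it is covered by the finitely many cycles in $T \setminus T^{0}$. Therefore $D$ lies in the support of one of them. It follows that $\dim D = k$ and that $D$ is a component of that cycle. In particular $Y \not\subset H$.
\end{proof}

\begin{exmple}
The bound in Theorem \ref{key} is optimal for curves. Let $X = \mathbb{P}^{1} \times \mathbb{P}^{n-1}$ in the Segre embedding, and let $W$ consist of the sums of $d$ fibers of $X \to \mathbb{P}^{n-1}$. Then $\dim W = (n-1)d$. A surface $Y \subset X$ has positive-dimensional image in $\mathbb{P}^{n-1}$, so the pullback of $\mathcal{O}_{\mathbb{P}^{n-1}}(1)$ has positive degree on a hyperplane section of $Y$. Such a section cannot be a union of fibers.
\end{exmple}

\begin{rmk}
The same argument shows that the variation is finite, although we do not need this. Suppose that a component $W$ of $\Chow_{k,d}(X)$ has dimension greater than $(n-k)((d+1)^{k+1}-1)$. In the numerator of $Q_{Z,j}$, replace $x_{0}$ by $x_{0}-t_{0}x_{j}$, and construct $T$ and $Y$ as before. The forms $x_{0},\ldots,x_{k}$ have a common zero on $Y$, so the reasoning given for $D$ now applies to $Y$ itself. It places $Y$ in the support of a $k$-cycle, which is impossible. A bound with a better leading coefficient is given in \cite[Theorem 5.1]{Leh17}.
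\end{rmk}

\section{The variation function} \label{variation}

For an integral subvariety $Y \subset X$ of dimension $k+1$, let $h_{Y} \in N_{k}(X)_{\mathbb{Z}}$ denote the class of a hyperplane section of $Y$. Theorem \ref{main} is the equivalence of (1) and (3) below.

\begin{thrm} \label{equiv}
For $\alpha \in N_{k}(X)_{\mathbb{Q}}$, the following are equivalent.
\begin{enumerate}
\item $\var(\alpha) > 0$.
\item $\epsilon h_{Y} \preceq \alpha$ for some integral subvariety $Y \subset X$ of dimension $k+1$ and some rational $\epsilon > 0$.
\item $f_{*}\beta \preceq \alpha$ for some integral projective variety $Y$ of dimension $k+1$, some morphism $f: Y \to X$ generically finite onto its image, and some big $\beta \in N_{k}(Y)_{\mathbb{Q}}$.
\end{enumerate}
\end{thrm}

\begin{proof}
Conditions (2) and (3) are unchanged by positive rational scaling of $\alpha$, so it suffices to treat integral classes.

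$(1) \Rightarrow (2)$. There is a $c>0$ such that $\dim \Chow(X,m\alpha) \geq cm^{k+1}$ for infinitely many $m$. These cycles have degree $d = m \deg \alpha \geq 1$, so the bound in Theorem \ref{key} is $O(m^{k})$. Hence that theorem applies to $W = \Chow(X,m\alpha)$ for some $m$, and gives $Y$ and $H$. Write the cycle of $Y \cap H$ as $\sum a_{i}D_{i}$. Each $D_{i}$ is a component of an effective cycle of class $m\alpha$, so $[D_{i}] \preceq m\alpha$. Summing,
\begin{equation*}
h_{Y} = \sum a_{i}[D_{i}] \preceq \Big( \sum a_{i} \Big) m \alpha.
\end{equation*}

$(2) \Rightarrow (1)$. Clearing denominators, we can write $r\alpha = h_{Y} + [E]$ with $r$ a positive integer and $E$ an effective cycle. For $m \geq 1$ let $P$ be the linear series $|\mathcal{O}_{Y}(m)|$. The homogeneous coordinate ring of $Y$ contains $k+2$ algebraically independent linear forms, so $\dim P \geq \binom{m+k+1}{k+1}-1$. By (C3), sending a divisor in $P$ to its cycle plus $mE$ gives a morphism $P \to \Chow(X,mr\alpha)$.

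Passing through a given point of $Y$ is a hyperplane condition on $P$. The divisors parametrized by a closed curve in $P$ therefore cover $Y$, and cannot all be supported on one $k$-cycle. Thus the morphism has finite fibers, and
\begin{equation*}
\dim \Chow(X,mr\alpha) \geq \binom{m+k+1}{k+1}-1.
\end{equation*}
Letting $m \to \infty$ gives $\var(\alpha) \geq r^{-(k+1)} > 0$.

$(2) \Rightarrow (3)$. Take $f$ to be the inclusion and $\beta$ to be $\epsilon$ times the hyperplane class of $Y$. This class is big by Lemma \ref{big}(2).

$(3) \Rightarrow (2)$. Put $\eta = c_{1}(f^{*}\mathcal{O}_{X}(1)) \cap [Y] \in N_{k}(Y)_{\mathbb{Z}}$. Since bigness is an open condition, $\beta - \epsilon\eta$ is big for small rational $\epsilon>0$. Lemma \ref{big}(1) then gives $\epsilon \eta \preceq \beta$. If $\delta \geq 1$ is the degree of $Y$ over $f(Y)$, the projection formula yields
\begin{equation*}
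\epsilon \delta\, h_{f(Y)} = \epsilon f_{*}\eta \preceq f_{*}\beta \preceq \alpha. \qedhere
\end{equation*}
\end{proof}

\begin{rmk}
The refinements in \cite[Theorem 5.23 and Remark 5.24]{Leh17} follow too. By $(2) \Rightarrow (3)$, the map $f$ can be taken to be a closed immersion. The cycles used in $(2) \Rightarrow (1)$ are rationally equivalent to one another. Hence the three conditions are also equivalent to positivity of the rational variation, which counts only families inside one rational equivalence class and so is at most $\var(\alpha)$.
\end{rmk}

\end{document}
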